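# Fate of the Mott insulator of the Bose-Hubbard model on complex networks beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that the Mott insulator of the Bose-Hubbard model is lost on networks whose maximal adjacency eigenvalue $\Lambda$ diverges. Here we prove this prediction for the exact ground state, and we determine how much of the Mott plateau survives. On every network, at fixed hopping $t$, the charge gap is $O(1/\Lambda)$. If the degree distribution is unbounded, the density has no plateau at any $t>0$ and positive chemical potential. On quenched scale-free networks with exponent $\lambda$ we obtain matching upper and lower bounds on the compressibility inside the former lobes. At small $t$ it scales as $t^{2(\lambda-1)}$ for $\lambda>3$, as $t^4\ln(1/t)$ for $\lambda=3$, and as $t^{4(\lambda-2)}$ for $5/2<\lambda<3$. Finally, on Apollonian networks the exponent is exactly $4\log_2(3/2)$.

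## Introduction

A few highly connected nodes can control the critical behavior of a whole network [1]. The contact process is a well-understood example. Stars keep it active at any infection rate [2], and its density follows power laws fixed by the degree distribution [3]. Topological disorder can also produce Griffiths phases [4]. Much less is known with certainty about quantum phase transitions.

In this paper we consider the Bose-Hubbard model [5] at zero temperature,

$$H=\sum_i\Big[\frac U2n_i(n_i-1)-\mu n_i\Big]-t\sum_{i,j}\tau_{ij}a_i^\dagger a_j. \tag{1}$$

Here $\tau$ is the adjacency matrix of a simple network with $N$ nodes, degrees $k_i$ and maximal eigenvalue $\Lambda$. We set $U=1$, take $t,\mu>0$, and do not truncate the occupations.

Let $E_M$ be the lowest eigenvalue of $H$ with $M$ bosons. Let $M(\mu)$ be any minimizer of $E_M$, and let $\rho(\mu)=M(\mu)/N$. A Mott insulator has two signatures. The first is a charge gap $\Delta=E_{M+1}+E_{M-1}-2E_M$ that stays open as $N\to\infty$. The second is a plateau of $\rho(\mu)$. The plateau is harder to destroy, because a vanishing fraction of the nodes can close the gap without changing the density.

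In mean-field theory the Mott lobes depend on the network only through $t\Lambda$ [6]. Halu, Ferretti, Vezzani and Bianconi [7] concluded, within this approximation, that the Mott phase disappears on scale-free and Apollonian networks. For the exact model, the insulator is known to exist on lattices at small hopping [8,9]. Mean-field thermodynamics has been derived for the complete graph [10] and for large coordination number [11], and the mean-field functional has been analyzed rigorously [12]. These results do not cover sparse networks with hubs, where most nodes have few neighbors. To our knowledge the prediction of [7] has remained unproved.

We establish three results without any mean-field approximation.

**(i) The gap closes.** On every network,

$$\Delta\le\frac{C}{\min(1,t)\,\Lambda},\qquad \Delta\le\frac{C}{\min(k_{\max},\,t^4k_{\max}^2)}, \tag{2}$$

where $C$ depends only on $\mu$.

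**(ii) No plateau survives.** For any $t>0$ and $0<\mu_1<\mu_2$ there are $\ell$ and $c>0$, independent of the network, such that

$$\rho(\mu_2)-\rho(\mu_1)\ge c\,\frac{\#\{i:k_i\ge\ell\}}{N}. \tag{3}$$

**(iii) The former plateaus acquire a power-law slope.** Consider the quenched ensemble in which links are drawn independently with probabilities

$$p_{ij}=\min\Big(1,\frac{\theta_i\theta_j}{\sum_l\theta_l}\Big),\qquad\theta_i=\theta_0(N/i)^{1/(\lambda-1)},\quad\theta_0>0. \tag{4}$$

Let $n^\star\ge1$ be an integer and $n^\star-1<\mu_1<\mu_2<n^\star$. For all small $t$ and all $N\ge N_0(t)$,

$$\overline{|\rho(\mu_{1,2})-n^\star|}\le Cg_\lambda(t),\qquad\overline{\rho(\mu_2)-\rho(\mu_1)}\ge c\,g_\lambda(t), \tag{5}$$

where the overline is the ensemble average, $c$ and $C$ do not depend on $t$ or $N$, and

$$g_\lambda(t)=\begin{cases}t^{2(\lambda-1)}&\lambda>3,\\ t^4\ln(1/t)&\lambda=3,\\ t^{4(\lambda-2)}&5/2<\lambda<3.\end{cases} \tag{6}$$

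The same bounds hold on Apollonian networks, with $\lambda=1+\log_23$.

The next three sections prove (i), (ii) and (iii) in this order, and the last section collects our conclusions. Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise they depend neither on $t$ nor on the individual network.

## Closing of the Mott gap on arbitrary networks

The off-diagonal elements of $H$ in the occupation basis are nonpositive. We can therefore choose a ground state $\psi$, of energy $E$, that is a product of Perron-Frobenius states of the connected components. Replacing a trial state by its absolute value also shows that deleting links never lowers the ground-state energy. We write

$$\gamma_{ij}=\langle a_i^\dagger a_j\rangle\ge0,\qquad\rho_i=\gamma_{ii},\qquad r_i=\rho_i+1,\qquad Q(A)=\langle A^\dagger(H-E)A\rangle\ge0.$$

Our strategy is to show that every link carries a minimum amount of phase coherence, and that hubs amplify it.

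### Occupation numbers are log-concave

A polynomial is called *stable* if it does not vanish when all its variables have positive imaginary part. We use three known facts [13,14].

- **(a)** Taking limits of stable polynomials of bounded degree, or setting a variable to zero, gives a stable polynomial or zero (Hurwitz).
- **(b)** Multiplying the coefficient of $x_i^m$ by $e^{-sm^2+bm}$, with $s>0$ and $b$ real, preserves stability (Laguerre's multiplier sequence).
- **(c)** If $\sum_mw^mP_m(x)$ is stable in $(w,x)$, then $\sum_m(-\partial_{x_i})^mP_m(x)$ is stable or zero (Lieb-Sokal).

Consider a component with $M$ bosons, and represent $a_i^\dagger$ by $x_i$ and $a_i$ by $\partial_{x_i}$. Imaginary-time evolution with the on-site terms preserves stability by (b). Evolution with the hopping term is the substitution $x\to e^{st\tau}x$. It preserves stability because $e^{st\tau}$ has nonnegative entries and a positive diagonal. By the Trotter formula, $e^{-\beta H}(\sum_ix_i)^M$ is stable. Normalizing and letting $\beta\to\infty$, we find that the ground-state polynomial $P$ is stable.

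Single out node $i$ and write $P(u,x)=\sum_mu^mP_m(x)$, where $x$ collects the other variables. The probability of $n_i=m$ is $\pi_m=m!\,\|P_m\|^2$, in the Fock norm. Apply (c) to the stable polynomial $P(u,w)P(u',x)$ for each pair $(w_j,x_j)$, and then set $x=0$. Since $P_m$ is homogeneous of degree $M-m$, the result is

$$(-1)^M\sum_m\frac{\pi_m}{m!}(-uu')^m.$$

This polynomial is nonzero, hence stable. As $u$ and $u'$ range over the upper half-plane, $-uu'$ covers $\mathbb C\setminus(-\infty,0]$. Thus $\sum_m\pi_mz^m/m!$ has only real nonpositive zeros. Newton's inequalities give $\pi_m^2\ge\pi_{m-1}\pi_{m+1}$, and the sequence has no internal zeros.

Log-concavity implies that the tail $\Pi(m)=\mathrm{Prob}(n_i\ge m)$ obeys $\Pi(m+m')\le\Pi(m)\Pi(m')$. Markov's inequality gives $\Pi(\lceil2r_i\rceil)\le1/2$. Also $r_i=\sum_{l\ge0}\Pi(l)\le m/[1-\Pi(m)]$. Therefore, for all $a>0$ and all integers $m\ge0$,

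$$\langle(n_i+1)^a\rangle\le C_ar_i^a,\qquad\mathrm{Prob}(n_i<m)\le m/r_i. \tag{7}$$

In particular $n_i+1>r_i/4$ with probability at least $3/4$, so that

$$\langle(n_i+1)(n_j+1)\rangle\ge r_ir_j/32. \tag{8}$$

### Two sum rules

We have $[H,a_i^\dagger]=a_i^\dagger(n_i-\mu)-t\sum_j\tau_{ij}a_j^\dagger$. The inequality $Q(a_i^\dagger)\ge0$ then gives

$$T_i:=t\sum_j\tau_{ij}\gamma_{ij}\le\langle n_i(n_i+1)\rangle. \tag{9}$$

For $A=\sum_if_ia_i$ with real $f$,

$$Q(A)+Q(A^\dagger)=\langle[A,[H,A^\dagger]]\rangle=\sum_if_i^2(2\rho_i-\mu)-t\,f\cdot\tau f.$$

Taking $f$ supported on one node gives $\rho_i\ge\mu/2$. Moreover the left-hand side is at least $\Delta\,f\cdot\gamma f$. Hence, for $f\ge0$,

$$\Delta\;f\cdot\gamma f\le2\sum_if_i^2r_i. \tag{10}$$

Inequalities of this type underlie the theorem that off-diagonal long-range order closes the charge gap [15]. Here we must prove the required coherence.

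### Coherence of a link

For a link $(i,j)$ put $V=a_j^\dagger a_i$, $X_{ij}=X=V+V^\dagger$, and

$$W=\langle V^\dagger V+VV^\dagger\rangle=\langle2n_in_j+n_i+n_j\rangle.$$

We have $W\ge\mu$ and, by Eq. (8), $W+1\ge r_ir_j/32$. Thus $W\ge c\,r_ir_j$. The double commutator of $V$ is

$$Q(V)+Q(V^\dagger)=T_i+T_j+W-\langle(n_i-n_j)^2\rangle\le2W, \tag{11}$$

where we used Eq. (9). The terms $n_i^2$ and $n_j^2$ cancel, and this makes the bound independent of the degrees. It follows that $Q(X)\le4W$.

The operator $H'=H+tX$ is the Hamiltonian with the link deleted. Hence $H'-E\ge0$, and $(H'-E)\psi=tX\psi$. The Cauchy-Schwarz inequality for the form $H'-E$, applied to $\psi$ and $X\psi$, reads

$$t^2\langle X^2\rangle^2\le t\langle X\rangle\big[Q(X)+t\langle X^3\rangle\big].$$

Positivity of $\psi$ gives $\langle X^2\rangle\ge W$. By Eq. (7),

$$\langle X^3\rangle\le C\langle(n_i+1)^{3/2}(n_j+1)^{3/2}\rangle\le C(r_ir_j)^{3/2}.$$

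Since $\langle X\rangle=2\gamma_{ij}$, every link of every network satisfies

$$\gamma_{ij}\ge c\min\big(t\,r_ir_j,\sqrt{r_ir_j}\big). \tag{12}$$

### Amplification by hubs

Insert Eq. (12) into Eq. (9), and use $r_j\ge1$ and Eq. (7). This gives $tk_i\min(tr_i,\sqrt{r_i})\le Cr_i^2$. Therefore

$$t^2r_i\ge c\min\big[t^4k_i,(t^4k_i)^{2/3}\big]\ge c\min(1,t^4k_i).$$

Returning to Eq. (12), we obtain for every neighbor $j$ of $i$

$$\gamma_{ij}\ge c\,\kappa_i\sqrt{r_ir_j},\qquad\kappa_i^2=\min(1,t^4k_i). \tag{13}$$

We can now prove Eq. (2). Let $\phi\ge0$ be a normalized principal eigenvector of $\tau$, and take $f_j=\phi_j/\sqrt{r_j}$. Equation (12) gives $f\cdot\gamma f\ge c\min(1,t)\Lambda$, and Eq. (10) yields the first bound.

For the second bound take $f_j=\tau_{ij}/\sqrt{r_j}$, where $i$ has maximal degree. Since $\gamma$ is positive semidefinite, Eq. (13) gives

$$f\cdot\gamma f\ge\frac1{\rho_i}\Big(\sum_j\gamma_{ij}f_j\Big)^2\ge c\,k_i^2\kappa_i^2.$$

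The right-hand side of Eq. (10) equals $2k_i$, and (i) follows.

The first bound also holds for symmetric weights $0\le\tau_{ij}\le1$ with zero diagonal: one only replaces $t$ by $t\tau_{ij}$ in $H'$ and in Eq. (12). It therefore covers annealed networks, $\tau_{ij}=p_{ij}$. For $2<\lambda\le3$ the trial vectors $\theta_i\mathbf 1(\theta_i\le K)$, with $K$ arbitrarily large, show that $\Lambda\to\infty$. The exact gap thus closes in the annealed case as well.

## Absence of Mott plateaus on networks with hubs

To change the density, the responses of many hubs must add up. Consider any family of node-disjoint stars in the network. Each consists of a center $h$ and a set $L_h$ of $\ell_h$ of its neighbors, which we call leaves. Any further links between these nodes are allowed.

We build a trial state that measures the phase of each center weakly and displaces its leaves accordingly. For each star introduce two auxiliary modes $b_h,\tilde b_h$ in their vacuum. For $\sigma=\pm1$ and $j\in L_h$ define

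$$Z_h=a_h+\sqrt{r_h}\,b_h^\dagger+\sqrt{\rho_h}\,\tilde b_h,\qquad a_h'=a_h+\nu_h(b_h^\dagger-\tilde b_h),\qquad a_j'=a_j+\sigma\alpha_jZ_h,$$

with

$$\nu_h=\frac1{\sqrt{r_h}+\sqrt{\rho_h}},\qquad\alpha_j=\frac{y_h}{\sqrt{r_hr_j}},\qquad0\le y_h\le1.$$

On all other nodes $a_i'=a_i$.

One checks that $[Z_h,Z_h^\dagger]=[a_h',Z_h^\dagger]=0$, so the $a_i'$ satisfy the canonical commutation relations. By the Stone-von Neumann theorem, $H(a')$ has the same spectrum as $H(a)$. Its expectation in $\psi\otimes|0\rangle$ is therefore an upper bound on the ground-state energy, at any chemical potential.

In normally ordered expectations $\tilde b_h$ drops out, and the $b_h^\dagger$ act as independent complex Gaussian variables $\xi_h$ of unit variance. After averaging over $\sigma$, the terms of $H$ change as follows.

1. The correlation $\gamma_{il}$ increases by $\nu_h^2$ if $i=l=h$. It increases by $\alpha_i\alpha_l(\gamma_{hh'}+\delta_{hh'}r_h)$ if $i\in L_h$ and $l\in L_{h'}$, and is otherwise unchanged. So the hopping and chemical potential terms do not increase.
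2. The interaction energy of a center increases by $2\nu_h^2\rho_h+\nu_h^4\le3$.
3. For a leaf, put $z=a_h+\sqrt{r_h}\,\xi_h$. Then $\|a_j^2\psi\|^2$ is replaced by the Gaussian average of $\|(a_j^2+\alpha_j^2z^2)\psi\|^2+4\alpha_j^2\|a_jz\psi\|^2$. By Eq. (7) the increase is at most $C(\alpha_j^2r_jr_h+\alpha_j^4r_h^2)\le Cy_h^2$.

The mean particle numbers for $\sigma=+1$ and $\sigma=-1$ differ by

$$4\sum_h\sum_{j\in L_h}\alpha_j\gamma_{hj}\ge c\sum_hy_h\kappa_h\ell_h,$$

where we used Eq. (13). For $0<\eta\le1$, use the state $\sigma$ at chemical potential $\mu+\sigma\eta$. Adding the two variational bounds gives

$$E(\mu+\eta)+E(\mu-\eta)-2E(\mu)\le\sum_h\big(6+Cy_h^2\ell_h-c\,\eta\,y_h\kappa_h\ell_h\big).$$

By concavity of $E(\mu)$, the left-hand side is at least $-\eta[M(\mu+\eta)-M(\mu-\eta)]$. Choosing $y_h$ to be a small multiple of $\eta\kappa_h$, we find

$$M(\mu+\eta)-M(\mu-\eta)\ge\sum_h\Big[c\,\eta\,\ell_h\min(1,t^4k_h)-\frac6\eta\Big]. \tag{14}$$

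A large hub with $\ell_h$ of order $k_h$ thus contributes at least a constant times $\min(k_h,t^4k_h^2)$ to the compressibility.

To deduce (ii), take $\mu=(\mu_1+\mu_2)/2$ and $\eta=\min[1,(\mu_2-\mu_1)/2]$, and write $\delta M=M(\mu_2)-M(\mu_1)$. Equation (14) implies

$$\delta M\ge a\cdot(\text{number of leaves})-b\cdot(\text{number of centers}),$$

with $a=c\eta\min(1,t^4)$ and $b=6/\eta$. Fix an integer $\ell\ge(b+1)/a$, and let $N_\ell$ be the number of nodes of degree at least $\ell$.

Take a maximal family of disjoint stars with $\ell$ leaves each. If it has $s$ members, then $\delta M\ge s$. By maximality, every node of degree at least $\ell$ either is one of the $(\ell+1)s$ covered nodes or is adjacent to one.

Now use all covered nodes as centers, and assign each of their uncovered neighbors to one of them. This gives $\delta M\ge aN_\ell-(a+b)(\ell+1)s$. Combining the two bounds,

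$$\delta M\ge\frac{aN_\ell}{1+(a+b)(\ell+1)},$$

which is Eq. (3).

## Equation of state on quenched scale-free networks

We now show that Eq. (14) gives the correct order of magnitude. We separate the network into a background, which is exactly incompressible, and a set of stars, whose energy we can bound.

Fix an interval $I=[n^\star-1+\delta,\,n^\star-\delta]$, with $\delta>0$, that contains $\mu_1$ and $\mu_2$ in its interior. Assume $t\le1$. For $\mu\in I$ let $v(m)$ be the on-site energy of $m$ bosons minus its value at $m=n^\star$. In this section all energies are measured with this subtraction. Each step away from $n^\star$ raises $v$ by at least $\delta$, and $v(m)\ge\delta(m-n^\star)^2$.

### The background

Consider a network with

$$t\Lambda\le c_0:=\frac{\delta}{16(n^\star+1)},$$

where the on-site energy of each node is either $v$ or $v/2$. We need two auxiliary facts.

- **(A)** Every ground state has exactly $n^\star N$ bosons.
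- **(B)** Deleting all links that touch a set $S$ raises the ground-state energy by at most $Ct^2\sum_{i\in S}k_i$.

We prove them by removing world lines, a method used in [16] for hard-core bosons and in [17] for fermions on arbitrary graphs. It suffices to treat a connected network.

Take a basis state with $q$ excess particles and no holes, or with $q$ holes and no excess particles. Expand its diagonal element $\mathcal Z_q$ of $e^{-\beta H}$ in powers of $t$. This gives a sum over histories of jumps in the time interval $[0,\beta]$, with positive weights.

Each node returns to its initial occupation, so the square roots in the hopping amplitudes pair up. We assign each pair to the step that lowers $|n_i-n^\star|$, say from $l$ to $l-1$. This step then carries a factor $l\,u_l$, where

$$u_l=\frac{n^\star+l}{l}\ \text{ for particles},\qquad u_l=\frac{n^\star-l+1}{l}\ \text{ for holes}.$$

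In both cases $u_l$ decreases with $l$ and is at most $n^\star+1$. We read the factor $l$ as a sum over which of the $l$ defects on the node ends at this step.

Each defect now occupies a time segment on one node. Orient particle segments forward in time and hole segments backward. The jumps join the segments into $q$ open lines connecting times $0$ and $\beta$, and into closed loops.

Deleting a line or a loop leaves an admissible history. It does not decrease any remaining factor $u_l$. It lowers the time integral of the on-site energy by at least $\delta/2$ times the total length of the deleted segments. Hence the weight of a history is at most the weight of the remainder, multiplied by $t$ for each deleted jump and by

$$w(s)=(n^\star+1)e^{-\delta|s|/2}$$

for each deleted segment of signed duration $s$.

Put $\chi=\int w(s)e^{\delta|s|/4}ds=8(n^\star+1)/\delta$, so that $t\Lambda\chi\le1/2$. The convolution of $J+1$ copies of $w$ is at most $(n^\star+1)\chi^Je^{-\delta|s|/4}$. At most $\sqrt N\Lambda^J$ walks of $J$ steps start from a given node. Summing over the open lines gives

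$$\mathcal Z_q\le\big[2(n^\star+1)\sqrt N\,e^{-\delta\beta/4}\big]^q\,\mathcal Z_0.$$

By the Perron-Frobenius theorem, the limit $\beta\to\infty$ yields $E_M\ge E_{n^\star N}+\delta|M-n^\star N|/4$. This proves (A).

A closed loop has $J\ge2$ jumps, and $(\tau^J)_{ii}\le k_i\Lambda^{J-2}$. The loops visiting node $i$ therefore have total weight at most

$$\beta(n^\star+1)\sum_{J\ge2}t^Jk_i\Lambda^{J-2}\chi^{J-1}\le C\beta t^2k_i.$$

Summing over unordered collections of loops that visit $S$ gives $\mathcal Z_0\le\exp(C\beta t^2\sum_{i\in S}k_i)\,\mathcal Z_0'$. Here $\mathcal Z_0'$ refers to the network without the links touching $S$. The limit $\beta\to\infty$ proves (B).

### The stars

For a link $(h,j)$ and any $\epsilon>0$ we have the operator inequalities

$$tX_{hj}\le\epsilon v(n_j)+Ct^2(n_h+1)/\epsilon, \tag{15}$$

$$tX_{hj}\le\epsilon v(n_j)+\epsilon+C\epsilon^{-1/3}t^{4/3}(n_h+1)^{2/3}. \tag{16}$$

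To see the first, note that $X_{hj}$ connects the occupations $(m+1,l)$ and $(m,l+1)$ with amplitude $\sqrt{(m+1)(l+1)}$. In at least one of these configurations $n_j$ takes a value $l'\ne n^\star$, and then $l+1\le Cv(l')$. Let $\varphi$ be the modulus of the wave function on that configuration and $\varphi'$ its modulus on the other. Then

$$2t\sqrt{(m+1)(l+1)}\,\varphi\varphi'\le\frac\epsilon2v(l')\varphi^2+\frac{Ct^2(m+1)}{\epsilon}\varphi'^2.$$

Each configuration occurs in at most two such pairs, which proves Eq. (15). Equation (16) follows from $X_{hj}\le2\sqrt{(n_h+1)(n_j+1)}$, Young's inequality, and $(n_j+1)^2\le C[v(n_j)+1]$.

Now let $F$ be a set of oriented links with endpoints in $S$. Let $d_j$ be the out-degree of $j$ in $F$, and put $D_h=\sum_{j\to h}d_j$. Apply Eq. (15) or Eq. (16) with $\epsilon=1/(8d_j)$ to all links pointing to $h$, and minimize over $n_h$. The two choices give the lower bounds $-C(t^2D_h+t^4D_h^2)$ and $-C(D_h+t^2D_h^{3/2})$ for the operator

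$$\frac{v(n_h)}8+\sum_{j\to h}\Big[\frac{v(n_j)}{8d_j}-tX_{hj}\Big].$$

We use the first for $D_h\le t^{-4}$ and the second otherwise. Summing over $h$,

$$\frac14\sum_{i\in S}v(n_i)-t\sum_{(j\to h)\in F}X_{hj}\ge-C\sum_h\Phi(D_h), \tag{17}$$

where

$$\Phi(D)=t^2D+\min(t^4D^2,\,t^2D^{3/2}).$$

### A bound on the density

Divide the links of any network into a background and two oriented sets $F_1,F_2$. Suppose that the background has degrees $k_i^b$ and maximal eigenvalue $\Lambda_b\le c_0/t$. Let $S$ be the set of endpoints of $F_1\cup F_2$.

Let $\mathcal E$ be the ground-state energy after all links touching $S$ are deleted. By (A) it does not depend on $\mu\in I$. Since deleting links cannot lower the energy, $E(\mu)\le\mathcal E$.

For the opposite bound, use half of the on-site energy on $S$ in Eq. (17), a quarter for each of $F_1$ and $F_2$. Apply (B) to what remains. The result is $\mathcal E-R\le E(\mu)\le\mathcal E$ on $I$, with

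$$R=Ct^2\sum_{i\in S}k_i^b+C\sum_{F_1,F_2}\sum_h\Phi(D_h).$$

The function $E(\mu)$ is concave, with slope $n^\star N-M(\mu)$. Therefore

$$|M(\mu_{1,2})-n^\star N|\le CR. \tag{18}$$

As a first application, take a single star with $t^{-2}\le k\le t^{-4}$ leaves and an empty background. Then $M$ takes at most $Ct^4k^2$ values on $[\mu_1,\mu_2]$. One of its steps has width at least $c/(t^4k^2)$, and $\Delta$ is at least this width. The rate $1/(t^4k^2)$ in Eq. (2) is thus optimal.

### Random scale-free networks: upper bound

Consider the ensemble (4) with $\lambda>5/2$. Sums over nodes are estimated by integrals against $N\theta^{-\lambda}d\theta$.

Let $B$ be a large constant and put $K=(c_0/Bt)^2$. Call a node a *hub* if $\theta_i>K$. Call any other node *exceptional* if

$$\Xi_i:=\sum_{j:\,\theta_j\le K}\tau_{ij}\sqrt{\theta_j}>B\sqrt{\theta_iK}.$$

We divide the links as follows.

- $F_1$ contains the links touching a hub, oriented toward the larger $\theta$.
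- $F_2$ contains the remaining links touching an exceptional node, oriented toward such a node.
- All other links form the background.

The Schur test with the vector $\sqrt{\theta_i}$ gives $\Lambda_b\le B\sqrt K=c_0/t$. So Eq. (18) applies to every realization, and it remains to average the three contributions to $R$. For a node that is not a hub, let $k_i'\ge k_i^b$ count its neighbors that are not hubs.

*Neighbors of hubs.* Hubs have $k_i^b=0$. Any other node touches a hub with probability at most $C\theta_iK^{2-\lambda}$. This event is independent of $k_i'$, whose mean is at most $\theta_i$. The contribution to $\overline R$ is at most

$$Ct^2K^{2-\lambda}\sum_{\theta_i\le K}\theta_i^2\le CNg_\lambda(t).$$

*Stars of $F_1$.* For a hub, $D_h=\sum_{j>h}\tau_{jh}d_j$. The terms are independent, because term $j$ involves only links from $j$ to nodes of smaller index. Given $\tau_{jh}=1$, the variable $d_j-1$ is a sum of independent Bernoulli variables with total mean at most $C\theta_j^{3-\lambda}$.

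Put $m_j=1+\theta_j^{3-\lambda}$. Term $j$ then has mean at most $Cp_{jh}m_j$ and second moment at most $Cp_{jh}m_j^2$. Because $\lambda>5/2$, we have $\sum_j\theta_jm_j\le CN$ and $m_j\le C\sqrt{\theta_h}$. Thus $\overline{D_h^2}\le C\theta_h^2$, and Jensen's inequality gives

$$\sum_h\overline{\Phi(D_h)}\le C\sum_{\theta_h>K}\Phi(\theta_h)\le CN\Big[t^2K^{2-\lambda}+t^4\!\int_K^{t^{-4}}\!\theta^{2-\lambda}d\theta+t^2\!\int_{t^{-4}}^\infty\!\theta^{3/2-\lambda}d\theta\Big]\le CNg_\lambda(t).$$

*Exceptional nodes.* Fix $0<a<\lambda-5/2$ and put $s=a\ln K/\sqrt K$. The function $\ln x/\sqrt x$ decreases for $x\ge e^2$, so $e^{s\sqrt\theta}\le\max(\theta,e^2)^a$ for $\theta\le K$. Consequently

$$\ln\overline{e^{s\Xi_i}}\le\sum_{j:\,\theta_j\le K}p_{ij}\,s\sqrt{\theta_j}\,e^{s\sqrt{\theta_j}}\le Cs\theta_i\le Cs\sqrt{\theta_iK},$$

with $C$ independent of $B$. A node is therefore exceptional with probability at most $K^{-a(B-C)\sqrt{\theta_0}}$. We fix $B$ so that this is at most $K^{-2\lambda-8}$.

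An exceptional node $h$ and its $F_2$ neighbors contribute at most $CY_h^2$ to $R$, where $Y_h=\sum_{j:\,\theta_j\le K}\tau_{hj}k_j'$. Condition on the links of $h$ and use Minkowski's inequality. Since $\overline{(k_j')^4}\le CK^4$, this gives $\overline{Y_h^4}\le CK^8$. By the Cauchy-Schwarz inequality, the total average contribution is at most $CNK^{-\lambda}\le CNg_\lambda(t)$.

Hence $\overline R\le CNg_\lambda(t)$, which proves the first inequality in Eq. (5).

### Random scale-free networks: lower bound

Take as centers the nodes with $At^{-2}\le\theta_h\le t^{-4}$, where $A$ is a large constant. As leaves of $h$ take the nodes with $\theta_j\le2\theta_0$ that are linked to $h$ and to no other center.

A node with $\theta_j\le2\theta_0$ is linked to some other center with probability $O(t^{2(\lambda-2)})$. For small $t$ and large $N$, therefore, $\ell_h$ is a sum of independent Bernoulli variables with mean at least $c\theta_h$. By Chebyshev's inequality, $\ell_h\ge c\theta_h/2$ with probability at least $1/2$.

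Keep only the stars for which this happens, and apply Eq. (14) with $\mu\pm\eta=\mu_{2,1}$. Since $t^4\theta_h^2\ge A^2$, the term $6/\eta$ is absorbed when $A$ is large, and each retained star contributes at least $ct^4\theta_h^2$. Therefore

$$\overline{\rho(\mu_2)-\rho(\mu_1)}\ge c\,t^4\int_{At^{-2}}^{t^{-4}}\theta^{2-\lambda}\,d\theta\ge c\,g_\lambda(t). \tag{19}$$

This completes the proof of Eq. (5). It also explains the three regimes. For $\lambda>3$ the integral is dominated by hubs of degree $t^{-2}$, and for $\lambda<3$ by hubs of degree $t^{-4}$. At $\lambda=3$ all intermediate scales contribute equally.

### Apollonian networks

Finally we turn to Apollonian networks [18]. One starts from a triangle and, at each step, inserts a node into every inner face and joins it to the three corners of that face.

After $G$ steps there are $N=(3^G+5)/2$ nodes. The $3^{s-1}$ nodes born at step $s$ have degree $3\cdot2^{G-s}$. Each has three older neighbors, and $3\cdot2^{m-1}$ neighbors born $m$ steps later. The three initial nodes have degree $2^G+1$, with $2^{m-1}$ neighbors born at step $m$. The degree exponent is $\lambda=1+\log_23$, which lies between $5/2$ and $3$.

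For the upper bound, orient every link toward its older endpoint, and the initial triangle cyclically. All out-degrees are then at most three. Call a node a hub if its degree exceeds $K=c_0^2/(12t^2)$. For large $G$ the initial nodes are hubs, so every link touching a hub points to a hub. Let $F_1$ contain these links and let $F_2$ be empty.

The oriented adjacency matrix of the background has row sums at most $3$ and column sums at most $K$. Hence $\Lambda_b\le2\sqrt{3K}=c_0/t$. For a hub, $D_h\le3k_h$, and the degrees of its younger neighbors sum to at most $Ck_h\ln k_h$. Summing the geometric series over generations,

$$R\le C\sum_{k_h>K}\big[t^2k_h\ln k_h+\Phi(k_h)\big]\le CN\big[t^{2(\lambda-1)}\ln(1/t)+t^{4(\lambda-2)}\big]\le CNt^{4(\lambda-2)}.$$

For the lower bound, take as centers the generation whose degree lies in $(t^{-4}/2,\,t^{-4}]$, and as leaves their younger neighbors. The three older neighbors of a node are mutually adjacent, whereas nodes of the same generation never are. The stars are therefore disjoint. There are at least $cNt^{4(\lambda-1)}$ of them, and each contributes at least $ct^{-4}$ to Eq. (14). We conclude that

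$$c\,t^{4\log_2(3/2)}\le\rho(\mu_2)-\rho(\mu_1)\le C\,t^{4\log_2(3/2)},\qquad4\log_2(3/2)\simeq2.34. \tag{20}$$

## Conclusions

We have shown that the loss of the Mott insulator predicted in [7] is a property of the exact Bose-Hubbard ground state. A diverging maximal eigenvalue closes the charge gap on every sequence of networks. An unbounded degree distribution removes every density plateau at positive chemical potential, however small the hopping.

The eigenvalue criterion does not distinguish between different quenched scale-free networks, but the equation of state does. Inside a former lobe the density stays within a power of $t$ of an integer. The compressibility, averaged over any fixed window of $\mu$, follows the law (6), which changes form at $\lambda=3$ and extends to Apollonian networks.

Two questions remain open. For $2<\lambda\le5/2$ the argument leading to Eq. (19) still gives the lower bound $ct^{4(\lambda-2)}$, but we have no matching upper bound. We have also not determined whether the compressible ground state has a macroscopic condensate or is a Bose glass.
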